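\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title[Uniform moderate deviations for stationary sequences]{Necessary and sufficient conditions for uniform moderate deviations of stationary sequences in Hilbert and super-reflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the adapted, or asymptotically adapted, stationary sequences with values in a super-reflexive Banach space which satisfy the functional Moderate Deviation Principle at every speed, uniformly with respect to the past. The variables need not be bounded. A conditional Cram\'er condition, a bound on the conditional second moments of the normalized sums and the convergence of their conditional covariances in operator norm are sufficient. They are also necessary when the conditional means are $o(\sqrt n)$. The criterion fails in every space which is not super-reflexive. For a single speed, we extend Ledoux's necessary and sufficient tail condition to dependent sequences in $2$-smooth spaces. We apply the results to $\phi$-mixing sequences and to empirical distribution functions.
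\end{abstract}
\maketitle

\section{Introduction}
Let $(\B,\|\cdot\|)$ be a real separable Banach space, and let $\U$ be the closed unit ball of its dual $\B^*$. On a probability space $(\Omega,\mathcal A,\PP)$, consider an invertible, bimeasurable, measure preserving map $T$ and an increasing filtration $\F_i=T^{-i}(\F_0)$. Given a Bochner integrable $X_0:\Omega\to\B$, put $X_i=X_0\circ T^i$,
\[
S_n=\sum_{i=1}^nX_i\quad\text{and}\quad Z_n(t)=\frac{S_{[nt]}+(nt-[nt])X_{[nt]+1}}{\sqrt n},\quad t\in[0,1].
\]
We regard $Z_n$ as an element of the space $C_\B([0,1])$ of continuous paths, with the uniform norm. We write $\E_k$ and $\PP_k$ for conditioning on $\F_k$, and $\|\cdot\|_\infty$ for the essential supremum of the norm of a random variable.

A \emph{covariance} is a compact operator $Q:\B^*\to\B$ such that $g(Qf)=f(Qg)$ and $q(f):=f(Qf)\ge0$ for all $f,g\in\B^*$. It defines
\[
\Lambda^*(x)=\sup_{f\in\B^*}\Big(f(x)-\frac12q(f)\Big),\qquad I(\varphi)=\int_0^1\Lambda^*(\varphi'(t))\,dt,
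\]
where $I(\varphi)=\infty$ unless $\varphi$ is the primitive, null at $0$, of a Bochner integrable function $\varphi'$. A \emph{speed} is a positive sequence such that $a_n\to0$ and $na_n\to\infty$. The Moderate Deviation Principle (MDP) holds, with speed $a_n$ and covariance $Q$, if $I$ has compact level sets and every Borel set $\Gamma$ of $C_\B([0,1])$ satisfies
\begin{equation}\label{mdp}
\begin{split}
-\inf_{\Gamma^\circ}I&\le\liminf_{n\to\infty} a_n\log\PP(\sqrt{a_n}Z_n\in\Gamma)\\
&\le\limsup_{n\to\infty} a_n\log\PP(\sqrt{a_n}Z_n\in\Gamma)\le-\inf_{\overline\Gamma}I .
\end{split}
\end{equation}
We call the MDP \emph{uniform} if \eqref{mdp} holds with $\PP(\cdot\mid A_n)$ in place of $\PP$, for every sequence of events $A_n\in\F_0$ of positive probability. For a Markov chain, this expresses uniformity in the starting point, up to null sets.

Our starting point is the following result of Dede \cite[Theorem 2.4]{dede}. Its real adapted case is due to Dedecker, Merlev\`ede, Peligrad and Utev \cite{dmpu}.

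\begin{thm}[Dede]\label{thdede}
Let $\B$ be a Hilbert space with orthonormal basis $(e_l)$, and let $Q$ be a covariance of finite trace. Suppose that $X_0$ is bounded, that
\begin{equation}\label{mw}
\sum_{n\ge1}\frac{\|\E_0S_n\|_\infty}{n^{3/2}}<\infty,\qquad\sum_{n\ge1}\frac{\|S_n-\E_nS_n\|_\infty}{n^{3/2}}<\infty,
\end{equation}
and that, in $\mathbf L^\infty$ and for all $k,l$,
\begin{equation}\label{trace}
\frac1n\E_0\big(\langle S_n,e_k\rangle\langle S_n,e_l\rangle\big)\to\langle Qe_k,e_l\rangle,\qquad\frac1n\E_0\|S_n\|^2\to\mathrm{Tr}(Q).
\end{equation}
Then the MDP with covariance $Q$ holds at every speed.
\end{thm}

For independent variables the theory is much more complete. After the work of de Acosta \cite{deacosta}, Ledoux \cite{ledoux} found necessary and sufficient conditions in any separable Banach space; see also Eichelsbacher and L\"owe \cite{el}, and Hu and Lee \cite{hulee} for trajectories. For general stationary sequences, the results that we know of give sufficient conditions. Besides \cite{dede,dmpu}, we mention Gao \cite{gao} and Djellout \cite{djellout} for martingales and $\phi$-mixing sequences, Merlev\`ede, Peligrad and Rio \cite{mpr} for unbounded real variables under mixing rates, and Fan \cite{fan} for Cram\'er-type refinements in the bounded real case.

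Our first aim is to find the exact conditions behind Theorem \ref{thdede}. As Dedecker and Merlev\`ede \cite{dm} did for the central limit theorem, we look for them in the conditional form of the conclusion. Theorem \ref{thall} characterizes the uniform MDP at all speeds, and Corollary \ref{cormain} puts the criterion in terms of second moments. Boundedness is replaced by a conditional Cram\'er condition. The first series in \eqref{mw} disappears, and the second is replaced by $\|S_n-\E_nS_n\|_\infty=o(\sqrt n)$. The traces in \eqref{trace} need only be bounded, provided that the covariances converge in operator norm. Under \eqref{mw}, the resulting conditions are necessary for the uniform MDP.

Our second aim is to determine the spaces in which this criterion is valid. They are exactly the super-reflexive ones (Theorems \ref{thall} and \ref{thgeo}). Our third aim is to treat a single speed: Theorem \ref{thone} extends Ledoux's criterion to dependent sequences in $2$-smooth spaces, and allows $\E\|X_0\|^2=\infty$.

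We stress that the necessity statements concern the uniform MDP. For the ordinary MDP, we obtain an equivalence only in the $\phi$-mixing case (Proposition \ref{propphi}).

The proofs use no martingale approximation. They rest on an exponential inequality for Lipschitz functions of the partial sums, which we apply to the distance from a finite dimensional subspace. Section 2 contains the statements, Section 3 the applications and Section 4 the proofs. Two standard lemmas are proved in the Appendix.

\section{Main Results}
\begin{nota}
We set $X_n^*=\max_{1\le i\le n}\|X_i\|$ and $r_n=\max_{k\le n}\|S_k-\E_kS_k\|_\infty$. With a speed $a_n$ we associate
\[
b_n=\sqrt{n/a_n}\quad\text{and}\quad\lambda_n=b_n/n=(na_n)^{-1/2},\quad\text{so that}\quad\lambda_nb_n=1/a_n.
\]
We write $\E_k(Y;A)$ for $\E_k(Y\mathbf 1_A)$, and $C$ for constants which may change from line to line.
\end{nota}
Non-adapted sequences are handled through the condition
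\begin{equation}\tag{N}\label{N}
r_n=o(\sqrt n),
\end{equation}
which is empty when $X_0$ is $\F_0$-measurable. We shall also use
\begin{gather}
\big\|\E_0e^{\delta\|X_1\|}\big\|_\infty<\infty\quad\text{for some }\delta>0,\tag{C}\label{C}\\
\sup_{n\ge1}\frac1n\big\|\E_0\|S_n\|^2\big\|_\infty<\infty.\tag{B}\label{B}
\end{gather}

\subsection{A Hoeffding-type inequality}
The next result holds in any Banach space. Its proof adapts the John--Nirenberg argument for processes of bounded mean oscillation, for which we refer to Stroock and Varadhan \cite{sv}, Geiss \cite{geiss} and L\^e \cite{le}.

\begin{thm}\label{thexp}
Let $\Phi:\B\to\mathbb R$ be $L$-Lipschitz, let $m\ge1$ be an integer and let $\kappa=e^{-13}$. Suppose that
\begin{enumerate}
\item[(a)] $Lr_m\le1$;
\item[(b)] $\|\PP_0(|\Phi(x+S_k)-\Phi(x)|>1)\|_\infty\le\kappa$ for all $x\in\B$ and $k\le m$;
\item[(c)] $\|\E_0(e^{LX_m^*};LX_m^*>1)\|_\infty\le\kappa$.
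\end{enumerate}
Then, for all $x\in\B$ and $n\ge1$,
\[
\Big\|\E_0\exp\Big(\max_{k\le n}|\Phi(x+S_k)-\Phi(x)|\Big)\Big\|_\infty\le\exp\big(10\lceil n/m\rceil\big).
\]
\end{thm}

\begin{cor}\label{corexp}
Assume \eqref{N}, \eqref{C} and
\begin{equation}\label{Bprob}
\lim_{R\to\infty}\limsup_{n\to\infty}\|\PP_0(\|S_n\|>R\sqrt n)\|_\infty=0.
\end{equation}
Then there are $u_0,C>0$ such that, for $n\ge1$ and $0<u\le u_0$,
\begin{equation}\label{hoeff}
\Big\|\E_0\exp\Big(u\max_{k\le n}\|S_k\|\Big)\Big\|_\infty\le\exp(10+Cnu^2).
\end{equation}
In particular, \eqref{Bprob} and \eqref{B} are equivalent under \eqref{N} and \eqref{C}.
\end{cor}

\subsection{The Moderate Deviation Principle at all speeds}
By Enflo's theorem (see \cite{enflo,pisier}), $\B$ is super-reflexive if and only if it has an equivalent uniformly smooth norm. This means that the modulus
\[
\rho_\B(t)=\sup\Big\{\frac{\|x+ty\|+\|x-ty\|}2-1:\|x\|=\|y\|=1\Big\}
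\]
of that norm is $o(t)$ at $0$. Hilbert spaces and $\mathbf L^p$, $1<p<\infty$, are examples. Given a covariance $Q$, we introduce a condition which only involves the scale of the central limit theorem:
\begin{equation}\tag{E}\label{E}
\lim_{\theta\to\infty}\limsup_{n\to\infty}\sup_{f\in\U}\Big\|\frac1{\theta^2}\log\E_0\exp\Big(\frac{\theta f(S_n)}{\sqrt n}\Big)-\frac{q(f)}2\Big\|_\infty=0.
\end{equation}

\begin{thm}\label{thall}
Let $\B$ be super-reflexive, let $Q$ be a covariance and assume \eqref{N}. The uniform MDP with covariance $Q$ holds at every speed if and only if \eqref{C}, \eqref{B} and \eqref{E} hold.
\end{thm}

To express \eqref{E} through the first two moments, consider
\begin{gather}
\lim_{n\to\infty}\sup_{f\in\U}\Big\|\frac1n\E_0\big(f(S_n)^2\big)-q(f)\Big\|_\infty=0,\tag{V}\label{V}\\
\|\E_0S_n\|_\infty=o(\sqrt n).\tag{P}\label{P}
\end{gather}
Condition \eqref{V} is the convergence of the conditional second moment operators to $Q$ in operator norm, uniformly on $\Omega$.

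\begin{thm}\label{thvar}
In any separable Banach space, under \eqref{N}, \eqref{C} and \eqref{B}, condition \eqref{V} holds if and only if both \eqref{E} and \eqref{P} hold.
\end{thm}

Together, these two theorems give the announced form of Theorem \ref{thdede}.

\begin{cor}\label{cormain}
Let $\B$ be super-reflexive, let $Q$ be a covariance and assume \eqref{N}. The following are equivalent:
\begin{enumerate}
\item[$i.$] \eqref{C}, \eqref{B} and \eqref{V} hold;
\item[$ii.$] the uniform MDP with covariance $Q$ holds at every speed, and \eqref{P} holds.
\end{enumerate}
\end{cor}

\begin{rem}
The stationary Rudin--Shapiro sequence takes the values $\pm1$, has orthogonal terms, and satisfies $\|S_n\|_\infty\le C\sqrt n$ (see \cite{queffelec}). It therefore satisfies the uniform MDP with $Q=0$, whereas $\E S_n^2=n$. Taking $\F_0=\mathcal A$ shows that \eqref{P} cannot be deleted from $ii$. Taking $\F_0$ trivial and $Q=1$ shows that \eqref{N} cannot be relaxed to $r_n=O(\sqrt n)$ if $i$ is to imply the MDP.
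\end{rem}

The class of spaces cannot be enlarged, even for the ordinary MDP and under \eqref{mw}.

\begin{thm}\label{thgeo}
If $\B$ is not super-reflexive, there is a bounded adapted stationary sequence in $\B$ which satisfies \eqref{mw}, \eqref{B}, \eqref{V} and \eqref{E} with $Q=0$, and for which the MDP with covariance $0$ fails at the speed $a_n=n^{-1/2}$.
\end{thm}

\subsection{The Moderate Deviation Principle at a given speed}
When the speed is fixed, \eqref{C} and \eqref{B} are too strong. We keep only the weak moment condition
\begin{equation}\tag{L}\label{L}
\lim_{t\to\infty}\sup_{f\in\U}\big\|\E_0\big(f(X_1)^2;|f(X_1)|>t\big)\big\|_\infty=0.
\end{equation}
Recall that $\B$ is $2$-smooth if $\rho_\B(t)\le Ct^2$. This is so for Hilbert spaces and for $\mathbf L^p$, $2\le p<\infty$.

\begin{thm}\label{thone}
Let $\B$ be $2$-smooth, let $Q$ be a covariance and assume \eqref{N}, \eqref{L} and \eqref{V}. Let $a_n$ be a nonincreasing speed such that $na_n$ is nondecreasing. The uniform MDP with speed $a_n$ and covariance $Q$ holds if and only if
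\begin{gather}
\|\PP_0(\|S_n\|>\eps b_n)\|_\infty\to0\quad\text{for every }\eps>0,\label{W}\\
a_n\log\|\PP_0(X_n^*>b_n)\|_\infty\to-\infty.\label{T}
\end{gather}
\end{thm}

For independent variables, \eqref{L} is the uniform integrability of $\{f(X_0)^2:f\in\U\}$, \eqref{W} says that $S_n/b_n\to0$ in probability, and \eqref{T} reads $a_n\log(n\PP(\|X_0\|>b_n))\to-\infty$. These are the three conditions of \cite{ledoux}, the last one in the form of \cite{el}.

\section{Applications}
\subsection{Hilbert-valued sequences}
Let us check that Corollary \ref{cormain} contains Theorem \ref{thdede}. By subadditivity, \eqref{mw} implies \eqref{P} and \eqref{N} (see \cite[Lemma 5.1]{dede}). Boundedness and \eqref{trace} give \eqref{C} and \eqref{B}. Let $\Pi$ be the projection on the span of $e_1,\dots,e_p$. By \eqref{trace}, $n^{-1}\E_0\|S_n-\Pi S_n\|^2$ tends in $\mathbf L^\infty$ to $\eps_p=\sum_{l>p}\langle Qe_l,e_l\rangle$. Hence, for $\|y\|\le1$, replacing $y$ by $\Pi y$ changes $(n^{-1}\E_0\langle S_n,y\rangle^2)^{1/2}$ and $q(y)^{1/2}$ by at most $\sqrt{\eps_p}+o(1)$. On the unit ball of the range of $\Pi$, the convergence is uniform. Since $\eps_p\to0$, \eqref{V} follows.

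The convergence of the traces can fail even for bounded martingale differences to which Corollary \ref{cormain} applies.

\begin{ex}
Let $\omega$ be Haar distributed on the group of $2$-adic integers, and let $(\eps_i)$ be independent symmetric signs, independent of $\omega$. Choose an open set $O\supset\mathbb Z$ of measure at most $1/2$, and write it as a disjoint union of residue classes $C_l$ modulo $2^{k_l}$. Put
\[
X_i=\eps_i\sum_l\mathbf 1_{C_l}(\omega+i)\,e_l,\qquad\F_0=\sigma(\omega,\eps_i,\ i\le0),\qquad Qe_l=2^{-k_l}e_l.
\]
The conditional covariance of $S_n$ is diagonal. Its $l$-th entry is the number of $1\le i\le n$ with $\omega+i\in C_l$, which differs from $n2^{-k_l}$ by at most $1$. So \eqref{C}, \eqref{B} and \eqref{V} hold, and the uniform MDP holds at every speed. However, $\mathrm{Tr}(Q)\le1/2$, while for each $n$ we have $\E_0\|S_n\|^2=n$ on a neighbourhood of $\omega=0$.
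\end{ex}

\subsection{$\phi$-mixing sequences}
Let $\phi(n)$ be the supremum of $|\PP(A'\mid A)-\PP(A')|$ over all $A\in\F_0$ of positive probability and all $A'\in\sigma(X_i,i\ge n)$. No rate of mixing is needed below.

\begin{prop}\label{propphi}
Let $\B$ be super-reflexive and let $Q$ be a covariance. Assume that $X_0$ is centered and $\F_0$-measurable, that \eqref{C} holds (for instance, that $X_0$ is bounded), and that $\phi(n)\to0$. The following are equivalent:
\begin{enumerate}
\item[$1.$] the MDP with covariance $Q$ holds at every speed;
\item[$2.$] the uniform MDP with covariance $Q$ holds at every speed;
\item[$3.$] $\sup_nn^{-1}\E\|S_n\|^2<\infty$ and $\sup_{f\in\U}|n^{-1}\E (f(S_n)^2)-q(f)|\to0$.
\end{enumerate}
\end{prop}

\subsection{The empirical distribution function in $\mathbf L^p$}
Let $(Y_i)$ be a real stationary $\phi$-mixing sequence, with distribution function $\mathbb F$ and empirical distribution function $\mathbb F_n$. Let $\mu$ be a probability on $\mathbb R$ and $1<p<\infty$. The functions $X_i=\mathbf 1_{Y_i\le\cdot}-\mathbb F$ are bounded in $\mathbf L^p(\mu)$. So condition $3$ above, for $S_n=n(\mathbb F_n-\mathbb F)$, is necessary and sufficient for the sequential empirical process to satisfy the MDP with covariance $Q$ at all speeds. In that case, if $Q\neq0$, the contraction principle gives the moderate deviations of $\sqrt n\|\mathbb F_n-\mathbb F\|_{\mathbf L^p(\mu)}$, with rate $y^2/(2\|Q\|)$ for $y\ge0$. The Cram\'er--von Mises statistic corresponds to $p=2$.

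\section{Proofs}
Two remarks will be used without comment. By stationarity, an almost sure bound on a conditional expectation of a function of $(X_1,X_2,\dots)$ given $\F_0$ also holds for $(X_{k+1},X_{k+2},\dots)$ given $\F_k$, and hence given $\F_0$. Moreover, an $\F_k$-measurable vector is a uniform limit of countably valued ones. So, if $\Phi$ is Lipschitz, a conditional bound on $\Phi(x+S_l-S_k)-\Phi(x)$ valid for all $x\in\B$ extends to $\F_k$-measurable $x$, up to an arbitrarily small error in this increment.

\subsection{Proof of the Hoeffding-type inequality}
\begin{proof}[Proof of Theorem \ref{thexp}]
We first treat one block. Let $x$ be $\F_0$-measurable, and put $Y_k=\E_kS_k$ and $U_k=\Phi(x+Y_k)$ for $0\le k\le m$. The process $U$ is adapted, and $Y_l$ is within $2r_m$ of $Y_k+S_l-S_k$. By (a) and (b),
\[
|U_k-U_{k-1}|\le L\|X_k\|+2\quad\text{and}\quad\PP_k(|U_m-U_k|>4)\le\kappa.
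\]
Let $M_k=\|\E_k\exp(\max_{k\le l\le m}|U_l-U_k|)\|_\infty$, so that $M_m=1$. Fix $k<m$, and let $\tau$ be the first $l>k$ with $|U_l-U_k|>8$. Lemma \ref{ott} gives $\PP_k(\tau\le m)\le2\kappa$. With (c), this yields
\[
\E_k\big(e^{|U_\tau-U_{\tau-1}|};\tau\le m\big)\le e^2(2e\kappa+\kappa)\le e^4\kappa.
\]
On $\{\tau\le m\}$, we have
\[
\max_{k\le l\le m}|U_l-U_k|\le8+|U_\tau-U_{\tau-1}|+\max_{\tau\le l\le m}|U_l-U_\tau|.
\]
Conditioning on $\F_\tau$, we get $M_k\le e^8+e^{12}\kappa\max_{l>k}M_l$. By backward induction, $M_0\le e^9$.

Now let $x_0=x\in\B$, $x_j=x_{j-1}+Y_m\circ T^{(j-1)m}$ and $N=\lceil n/m\rceil$. For $k\le m$, the vector $x_{j-1}+Y_k\circ T^{(j-1)m}$ is within $jr_m$ of $x+S_{(j-1)m+k}$. Therefore
\[
\max_{k\le n}|\Phi(x+S_k)-\Phi(x)|\le N+\sum_{j=1}^N\max_{k\le m}\big|\Phi(x_{j-1}+Y_k\circ T^{(j-1)m})-\Phi(x_{j-1})\big|.
\]
The $j$-th term is $\F_{jm}$-measurable, and its exponential has conditional mean at most $e^9$ given $\F_{(j-1)m}$. The theorem follows.
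\end{proof}

\begin{proof}[Proof of Corollary \ref{corexp}]
Choose $R$ such that $r_k\le R\sqrt k$ and $\|\PP_0(\|S_k\|>R\sqrt k)\|_\infty\le\kappa$ for all $k$; small values of $k$ are covered by \eqref{C}. Take $\Phi(x)=u\|x\|$ and $m=[(Ru)^{-2}]$. Then (a) and (b) hold. For $u\le\delta/2$, the left side of (c) is at most $me^{-\delta/(2u)}\|\E_0e^{\delta\|X_1\|}\|_\infty$, which tends to $0$ with $u$. This proves \eqref{hoeff}. The choice $u=u_0/\sqrt n$ gives \eqref{B}.
\end{proof}

The same blocking gives the following lemma.

\begin{lem}\label{block}
Let $0=k_0<\dots<k_N$ with $k_j-k_{j-1}\le m$. Let $\Psi_1,\dots,\Psi_N$ be $L$-Lipschitz functions on $\B$, which are either all equal or all linear. Suppose that, for every $x\in\B$,
\[
\alpha_j\le\log\E_0\exp\big(\Psi_j(x+S_{k_j-k_{j-1}})-\Psi_j(x)\big)\le\beta_j\quad\text{a.s.},
\]
where $\alpha_j=-\infty$ is allowed. Then, almost surely,
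\[
\sum_j\alpha_j-2NLr_m\le\log\E_0\exp\sum_j\big(\Psi_j(S_{k_j})-\Psi_j(S_{k_{j-1}})\big)\le\sum_j\beta_j+2NLr_m.
\]
\end{lem}
\begin{proof}
Replace $S_{k_j}$ by the $\F_{k_j}$-measurable vector $x_j=\sum_{i\le j}\E_{k_i}(S_{k_i}-S_{k_{i-1}})$. In both cases this changes the sum by at most $NLr_m$. Moreover, $\log\E_{k_{j-1}}\exp(\Psi_j(x_j)-\Psi_j(x_{j-1}))$ lies between $\alpha_j-Lr_m$ and $\beta_j+Lr_m$. It remains to condition successively.
\end{proof}

\subsection{A conditional central limit theorem}\label{secclt}
In this subsection we assume \eqref{N}, \eqref{L} and
\begin{equation}\label{weak}
\sigma_*^2:=\sup_{n\ge1}\sup_{f\in\U}\frac1n\big\|\E_0\big(f(S_n)^2\big)\big\|_\infty<\infty.
\end{equation}
Given $n$ and $f\in\U$, the process $U_k=f(\E_kS_k)/\sqrt n$, $0\le k\le n$, is adapted, and
\begin{equation}\label{approx}
\big|U_l-U_k-f(S_l-S_k)/\sqrt n\big|\le2r_n/\sqrt n\to0.
\end{equation}

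\begin{lem}\label{ui}
As $R\to\infty$,
\[
\chi(R):=\limsup_{n\to\infty}\sup_{f\in\U}\big\|\E_0\big(f(S_n)^2/n-R\big)_+\big\|_\infty\to0.
\]
\end{lem}
\begin{proof}
By \eqref{weak}, \eqref{approx} and Lemma \ref{ott}, $\PP_k(\max_{l\ge k}|U_l-U_k|>x)\le C/x^2$ for all $k$ and $x>0$. Let $U^*=\max_k|U_k|$ and $J=\max_k|U_k-U_{k-1}|$. Since
\[
\max_{k\le n}f(X_k)^2\le t^2+\sum_{k\le n}f(X_k)^2\mathbf 1_{|f(X_k)|>t},
\]
\eqref{L} and \eqref{approx} show that $\|\E_0J^2\|_\infty\to0$, uniformly in $f$. Stopping when $|U_k|$ first exceeds $x$, we find
\[
\PP_0(U^*>3x)\le\PP_0(J>x)+Cx^{-2}\PP_0(U^*>x)\le\PP_0(J>x)+C^2x^{-4}.
\]
By integration, $\E_0((U^*)^2-9y^2)_+\le9\E_0J^2+9C^2/y^2$ for $y>0$. We conclude by \eqref{approx}.
\end{proof}

We now consider sequences $n=n_j\to\infty$, $f=f_j\in\U$ and $A_j\in\F_0$ with $\PP(A_j)>0$. We write $\PP^j$ and $\E^j$ for conditioning on $A_j$. For $k\ge0$, $\E_k$ is also the conditional expectation under $\PP^j$. For integers $1\le s\le N$, put $k_s=[sn/N]$ (with $k_0=0$) and
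\[
\Delta_s=U_{k_s}-U_{k_{s-1}},\qquad\Gamma_s=U_n-U_{k_s},\qquad v_s=N\E_{k_{s-1}}\Delta_s^2.
\]
The proof of the next lemma uses the product introduced by McLeish \cite{mcleish} for martingales.

\begin{lem}\label{clt}
Let $v\ge0$. Suppose that, for all $1\le s\le N$, as $j\to\infty$,
\begin{equation}\label{hypclt}
\|\E_{k_{s-1}}(\Delta_s\Gamma_s)\|_\infty\to0\quad\text{and}\quad\E^j|v_s-v|\to0.
\end{equation}
Then, under $\PP^j$, the variable $f_j(S_{n_j})/\sqrt{n_j}$ converges in law to $\mathcal N(0,v)$, and its mean tends to $0$.
\end{lem}
\begin{proof}
By \eqref{approx}, it suffices to consider $U_n$. Fix $\theta\in\mathbb R$ and let $\Pi_s=\prod_{l\le s}(1+\ii\theta\Delta_l)$. Since $\limsup_j\|v_s\|_\infty\le\sigma_*^2$, successive conditioning gives $\limsup_j\E^j|\Pi_s|^2\le e^{\theta^2\sigma_*^2}$. The increments of $s\mapsto\Pi_s(1+\ii\theta\Gamma_s)$, where $\Gamma_0=U_n$, are $-\theta^2\Pi_{s-1}\Delta_s\Gamma_s$. Hence
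\[
\Pi_N=1+\ii\theta U_n-\theta^2\sum_{s=1}^N\Pi_{s-1}\Delta_s\Gamma_s.
\]
With $\mu_j=\E^jU_n$, we deduce from \eqref{hypclt} that, for each $N$,
\begin{equation}\label{prod}
\E^j\Pi_N=1+\ii\theta\mu_j+o(1).
\end{equation}

By Lemma \ref{ui} and \eqref{approx}, $\limsup_j\E^j(N\Delta_s^2-R)_+\le\chi(R)$. Truncate $N\Delta_s^2$ at $R$, and use the orthogonality of the conditionally centered truncated variables. This gives the first of the following bounds; the second, for $N\eta^2>R$, is Markov's inequality:
\begin{gather*}
\limsup_j\E^j\Big|\sum_s\Delta_s^2-v\Big|\le\frac R{\sqrt N}+2\chi(R),\\
\limsup_j\PP^j\Big(\max_s|\Delta_s|>\eta\Big)\le\frac{N\chi(R)}{N\eta^2-R}.
\end{gather*}
Thus $\sum_s\Delta_s^2\to v$ and $\max_s|\Delta_s|\to0$ in probability, as $j\to\infty$ and then $N\to\infty$. Since $\log(1+\ii y)=\ii y+y^2/2+O(|y|^3)$, the difference $\Pi_N-\exp(\ii\theta U_n+\theta^2v/2)$ tends to $0$ in the same sense. Being bounded in $\mathbf L^2$, it tends to $0$ in $\mathbf L^1$. With \eqref{prod}, we obtain
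\[
\E^je^{\ii\theta U_n}=(1+\ii\theta\mu_j)e^{-\theta^2v/2}+o(1).
\]

The sequence $\mu_j$ is bounded. If $\mu$ is one of its limit points, L\'evy's continuity theorem shows that $(1+\ii\theta\mu)e^{-\theta^2v/2}$ is a characteristic function. If $v=0$, its boundedness forces $\mu=0$. If $v>0$, it is the Fourier transform of $(1+\mu x/v)(2\pi v)^{-1/2}e^{-x^2/(2v)}$, which is nonnegative on $\mathbb R$ only if $\mu=0$. Hence $\mu_j\to0$, and the lemma follows.
\end{proof}

\begin{cor}\label{corclt}
Assume \eqref{N}, \eqref{L} and \eqref{V}. Then \eqref{weak} and \eqref{P} hold, and the conclusion of Lemma \ref{clt} is true whenever $q(f_j)\to v$.
\end{cor}
\begin{proof}
Each term in \eqref{weak} is finite by \eqref{L}, so \eqref{V} gives \eqref{weak}. If $q(f_j)\to v$, then \eqref{V} and \eqref{approx} show that, in $\mathbf L^\infty$,
\[
\E_{k_s}(U_{k_t}-U_{k_s})^2\to(t-s)v/N\qquad(0\le s\le t\le N).
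\]
Since $2\Delta_s\Gamma_s=\Gamma_{s-1}^2-\Delta_s^2-\Gamma_s^2$, this gives \eqref{hypclt}. Passing to subsequences, we see that $\E^jf_j(S_{n_j})=o(\sqrt{n_j})$ for every choice of $n_j,f_j,A_j$. Thus $\sup_{f\in\U}\|\E_0f(S_n)\|_\infty=o(\sqrt n)$. This is \eqref{P}, because $\U$ contains a countable norming set.
\end{proof}

\subsection{Proof of Theorem \ref{thvar}}
Conditions \eqref{C} and \eqref{B} imply \eqref{L} and \eqref{weak}. By \eqref{hoeff}, for fixed $\theta$ and large $j$, the variables $\exp(\theta f_j(S_{n_j})/\sqrt{n_j})$ are bounded in $\mathbf L^2(\PP^j)$. So the conclusion of Lemma \ref{clt} implies that
\begin{equation}\label{laplace}
\theta^{-2}\log\E^j\exp\big(\theta f_j(S_{n_j})/\sqrt{n_j}\big)\to v/2\quad\text{for all }\theta>0.
\end{equation}
If \eqref{V} holds, Corollary \ref{corclt} gives \eqref{P}. Since $n_j,f_j,A_j$ are arbitrary, it also shows, through \eqref{laplace}, that the upper limit in \eqref{E} vanishes for each $\theta$.

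Conversely, assume \eqref{E} and \eqref{P}. Let
\[
\gamma=\limsup_{n\to\infty}\sup_{f\in\U}\big\|n^{-1}\E_0\big(f(S_n)^2\big)-q(f)\big\|_\infty<\infty.
\]
We choose $n_j,f_j,A_j$ at which this value is asymptotically attained. That is, for some $\sigma\ge0$ and $\zeta\in\{-1,1\}$,
\[
q(f_j)\to\sigma^2\quad\text{and}\quad\E^jU_n^2\to v:=\sigma^2+\zeta\gamma.
\]
Fix $N$. By \eqref{P} and \eqref{approx}, $\|\E_{k_s}\Gamma_s\|_\infty\to0$, which gives the first part of \eqref{hypclt}. As $U_n^2=\sum_s(\Delta_s^2+2\Delta_s\Gamma_s)$, it follows that $\sum_s\E^j(v-v_s)\to0$.

On the other hand, the definition of $\gamma$ gives $\|v_s-\sigma^2\|_\infty\le\gamma+o(1)$. Hence $\zeta(v-v_s)\ge-o(1)$ almost surely, for each $s$. These two facts force $\E^j|v_s-v|\to0$. Lemma \ref{clt} now applies, and \eqref{laplace} shows that the upper limit in \eqref{E} is at least $|v-\sigma^2|/2=\gamma/2$ for every $\theta$. Therefore $\gamma=0$. \qed

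\subsection{A criterion for the MDP in uniformly smooth spaces}
In this subsection the norm is uniformly smooth, and we assume \eqref{N} and \eqref{weak}. We put $\rho(t)=\rho_\B(t)+t^2$. By convexity, $\rho(t)/t$ is nondecreasing, and it tends to $0$ with $t$.

We fix a speed $a_n$ and truncation levels $t_n\in(0,\infty]$, and we set
\[
\bar X_i=X_i-(\E_iX_i)\mathbf 1_{\|\E_iX_i\|>t_n},\qquad m(c)=[cna_n].
\]
For each $n$, the sequence $(\bar X_i)$ is stationary and has the same coefficients $r_k$ as $(X_i)$. Its sums and maxima are denoted by $\bar S_k$ and $\bar X_k^*$. We consider the following conditions, each one for all positive $c,K,\eta,\eps$:
\begin{gather}
a_n\log\|\PP_0(\bar X_i\ne X_i\text{ for some }1\le i\le n)\|_\infty\to-\infty,\label{H1}\\
\big\|\E_0\big(\exp(K\lambda_n\bar X^*_{m(c)});K\lambda_n\bar X^*_{m(c)}>1\big)\big\|_\infty\to0,\label{H2}\\
\max_{k\le m(c)}\big\|\PP_0\big(\rho(\|S_k\|/(\eta b_n))>\eps a_n\big)\big\|_\infty\to0.\label{H3}
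\end{gather}

\begin{prop}\label{crit}
Let $Q$ be a covariance. Assume \eqref{H1}--\eqref{H3} and, for every $K>0$,
\begin{equation}\label{H4}
\lim_{c\to\infty}\limsup_{n\to\infty}\sup_{\|f\|\le K}\Big\|\frac1c\log\E_0\exp\big(\lambda_nf(\bar S_{m(c)})\big)-\frac{q(f)}2\Big\|_\infty=0.
\end{equation}
Then the uniform MDP holds with speed $a_n$ and covariance $Q$.
\end{prop}

\subsubsection{A technical lemma}
As in the independent case \cite{deacosta,ledoux}, tightness will come from the distance $d(\cdot,F)$ to a finite dimensional subspace $F$ of $\B$. For $K,\eta>0$, let $\beta=\eta b_n/4$ and
\[
\Phi_{K,\eta,F}(x)=K\lambda_n\max\big(d(x,F),2\beta\big).
\]
We claim that for each $x$ there is $f_x\in\U$, vanishing on $F$, such that $\Phi=\Phi_{K,\eta,F}$ satisfies
\begin{equation}\label{smooth}
-K\lambda_n|f_x(y)|\le\Phi(x+y)-\Phi(x)\le K\lambda_nf_x(y)_++\frac12
\end{equation}
whenever $\rho(\|y\|/\beta)\le a_n/(K\eta)\le1$.

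Indeed, such a $y$ satisfies $\|y\|\le\beta$. If $D=d(x,F)\le\beta$, the increment is $0$ and we take $f_x=0$. Otherwise, choose $z\in x+F$ with $\|z\|=D$, and $f_x\in\U$ vanishing on $F$ with $f_x(z)=D$. Since $\|z-y\|\ge D-f_x(y)$,
\[
D+f_x(y)\le d(x+y,F)\le\|z+y\|\le D+f_x(y)+2D\rho(\|y\|/D).
\]
The last term is at most $2\beta\rho(\|y\|/\beta)\le1/(2K\lambda_n)$. As $u\mapsto\max(u,2\beta)$ is nondecreasing and $1$-Lipschitz, \eqref{smooth} follows.

\begin{lem}\label{rough}
Assume \eqref{H1}--\eqref{H3}. There is $C_0$, depending only on $\sigma_*$, with the following property. Given $K,\eta,F$, for all large $n$, all $l\ge1$ and all $x\in\B$,
\[
\Big\|\E_0\exp\Big(\max_{k\le l}|\Phi(x+\bar S_k)-\Phi(x)|\Big)\Big\|_\infty\le\exp(10+C_0K^2\lambda_n^2l),
\]
both for $\Phi=\Phi_{K,\eta,F}$ and for every $\Phi=\lambda_nf$ with $\|f\|\le K$.
\end{lem}
\begin{proof}
Choose $c_0>0$ with $4c_0\sigma_*^2\le\kappa/2$. We apply Theorem \ref{thexp} to $(\bar X_i)$, with $L=K\lambda_n$ and $m=m(c_0/K^2)$. For large $n$, (a) follows from \eqref{N}, and (c) from \eqref{H2}. For $g\in\U$ and $k\le m$, Chebyshev's inequality gives
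\[
\PP_0(K\lambda_n|g(S_k)|>1/2)\le4c_0\sigma_*^2\le\kappa/2.
\]
Together with \eqref{H1}, \eqref{H3} and \eqref{smooth}, this gives (b) in both cases. We may take $C_0=20/c_0$.
\end{proof}

\subsubsection{Proof of Proposition \ref{crit}}
Let $W_n$ be the polygonal line with $W_n(k/n)=\bar S_k/b_n$. By \eqref{H1}, it is exponentially equivalent to $\sqrt{a_n}Z_n$, so it is enough to treat $W_n$ (see \cite[Theorem 4.2.13]{dz}). All the estimates below are uniform on $\Omega$. They therefore hold under any sequence of measures $\PP(\cdot\mid A_n)$ with $A_n\in\F_0$.

\smallskip\noindent\emph{Step 1: oscillations.} Observe that
\begin{equation}\label{level}
d(x,F)>\eta b_n\quad\Longrightarrow\quad\Phi_{K,\eta,F}(x)-\Phi_{K,\eta,F}(0)>K\eta/(2a_n).
\end{equation}
Apply Lemma \ref{rough} with $F=\{0\}$, then Markov's inequality. For $\delta\in(0,1]$, we get
\begin{equation}\label{osc}
\begin{split}
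\limsup_na_n\log\Big\|\PP_0\Big(\max_{k\le\delta n+2}\|\bar S_k\|>\eta b_n\Big)\Big\|_\infty&\le\inf_{K>0}\Big(C_0K^2\delta-\frac{K\eta}2\Big)\\
&=-\frac{\eta^2}{16C_0\delta}.
\end{split}
\end{equation}

\smallskip\noindent\emph{Step 2: distance to a subspace.} Let $\sigma>0$. Since $Q$ is compact, there is a finite dimensional $F$ such that $d(Qf,F)\le\sigma^2$ for all $f\in\U$. Then $q(f)\le\sigma^2$ for every $f\in\U$ vanishing on $F$. We show that, for $t\in[0,1]$,
\begin{equation}\label{flat}
\limsup_na_n\log\big\|\PP_0\big(d(\bar S_{[nt]},F)>\eta b_n\big)\big\|_\infty\le-\frac{\eta^2}{8\sigma^2}.
\end{equation}
Let $\Phi=\Phi_{K,\eta,F}$ and $m=m(c)$. By \eqref{H1} and \eqref{H3}, the bound \eqref{smooth} applies to $y=\bar S_m$ outside an event whose conditional probability tends to $0$ uniformly. On that event we use the Cauchy--Schwarz inequality and Lemma \ref{rough} with $2K$. Uniformly in $x$, this gives
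\[
\E_0e^{\Phi(x+\bar S_m)-\Phi(x)}\le e^{1/2}\big(1+\E_0e^{K\lambda_nf_x(\bar S_m)}\big)+o(1).
\]
Let $\eps>0$. By \eqref{H4}, if $c$ and then $n$ are large, the right side is at most $\exp(c(K^2\sigma^2/2+\eps))$.

Cut $\{1,\dots,[nt]\}$ into at most $n/m\sim1/(ca_n)$ blocks of length $m$ and one shorter block, which is controlled by Lemma \ref{rough}. Since $\lambda_nr_m\to0$, Lemma \ref{block} yields
\[
\limsup_na_n\log\big\|\E_0e^{\Phi(\bar S_{[nt]})-\Phi(0)}\big\|_\infty\le K^2\sigma^2/2+\eps.
\]
We obtain \eqref{flat} from \eqref{level}, by letting $\eps\to0$ and taking $K=\eta/(2\sigma^2)$.

\smallskip\noindent\emph{Step 3: exponential tightness.} Fix $M,\eta>0$. By \eqref{osc} and \eqref{flat}, we can choose an integer $p$, a number $R$ and a finite dimensional $F$ such that, for large $n$, the following holds outside an event of conditional probability at most $e^{-M/a_n}$. For all $0\le s<p$ and $t\in[s/p,(s+1)/p]$,
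\[
\|W_n(t)\|\le R,\qquad\|W_n(t)-\bar S_{[ns/p]}/b_n\|\le\eta,\qquad d(\bar S_{[ns/p]}/b_n,F)\le\eta.
\]
Then $W_n$ is within $3\eta$ of a polygonal line with nodes at the points $s/p$ and vertices in the ball of radius $R+\eta$ of $F$. These lines form a compact set. In a complete separable metric space, such an approximation for all $M$ and $\eta$ implies exponential tightness \cite[Lemma 3.3]{fk}.

\smallskip\noindent\emph{Step 4: finite dimensional laws.} Let $0=u_0<\dots<u_p=1$ and $f_1,\dots,f_p\in\B^*$. Cut each interval $([nu_{s-1}],[nu_s]]$ into blocks of length $m(c)$ and at most one shorter block, and apply Lemma \ref{block} with the linear functions $\lambda_nf_s$. By Lemma \ref{rough} and Jensen's inequality, the shorter blocks contribute $O(1)$ to both bounds. Using \eqref{H4} for the other blocks, and letting $n$ and then $c$ tend to infinity, we get, in $\mathbf L^\infty$,
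\[
a_n\log\E_0\exp\Big(\lambda_n\sum_sf_s(\bar S_{[nu_s]}-\bar S_{[nu_{s-1}]})\Big)\to\frac12\sum_s(u_s-u_{s-1})q(f_s).
\]
When the $f_s$ range over a finite dimensional subspace, the limit is finite and differentiable, so the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{dz} applies. By \eqref{osc}, $W_n(u_s)$ and $\bar S_{[nu_s]}/b_n$ are exponentially equivalent. The hypotheses of Lemma \ref{ident} are thus satisfied, which ends the proof. \qed

\subsection{Proof of Theorem \ref{thall}}
\subsubsection{Sufficiency}
The hypotheses and the conclusion are unchanged under an equivalent norm (for \eqref{E}, rescale $\theta$). So we may assume that the norm is uniformly smooth. We apply Proposition \ref{crit} with $t_n=\infty$. Condition \eqref{weak} follows from \eqref{B}, and \eqref{H1} is trivial. By \eqref{C}, the left side of \eqref{H2} is $O(\lambda_n^{-2}e^{-\delta/(2K\lambda_n)})$, which tends to $0$.

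Let $k\le m(c)$. By \eqref{B}, $\|S_k\|\le R\sqrt{m(c)}\le R\sqrt c\,a_nb_n$ outside an event of conditional probability at most $C/R^2$. Since $\rho(R\sqrt c\,a_n/\eta)=o(a_n)$ for each $R$, we get \eqref{H3}.

Finally, let $\|f\|\le K$, and apply \eqref{E} at time $m(c)$, with $\theta=K\sqrt c$ and the functional $\lambda_n\sqrt{m(c)}f/\theta\in\U$. As $\lambda_n^2m(c)\to c$, this gives \eqref{H4}.

\subsubsection{Necessity}\label{secnec}
A speed and events given along a subsequence will be completed by $a_n=n^{-1/2}$ and $A_n=\Omega$. Note that, when $I(\varphi)<\infty$,
\begin{equation}\label{holder}
\|\varphi(t)-\varphi(s)\|^2\le2\|Q\|\,|t-s|\,I(\varphi).
\end{equation}
Applied to the closed set $\{\sup_t\|\varphi(t)\|\ge\eps\}$, the uniform MDP thus gives, for $\eps>0$,
\begin{equation}\label{neg}
\limsup_na_n\log\PP\Big(\max_{k\le n}\|S_k\|\ge\eps b_n\ \Big|\ A_n\Big)<0.
\end{equation}

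Suppose that \eqref{C} fails. Then there are $y_j\ge j$, growing as fast as we wish, and $A_j\in\F_0$ such that $\PP(\|X_1\|>y_j\mid A_j)\ge e^{-y_j/j}$. Take $n_j=\lceil\sqrt j\,y_j\rceil$ and $a_{n_j}=n_j/y_j^2$. Then $a_{n_j}\to0$, $n_ja_{n_j}\ge j$ and $b_{n_j}=y_j$. Since $a_{n_j}y_j/j\to0$, this contradicts \eqref{neg}.

Suppose that \eqref{Bprob} fails. Then there are $\eps>0$, an increasing sequence $n_j\ge j^4$ and $A_j\in\F_0$ such that $\PP(\|S_{n_j}\|>j\sqrt{n_j}\mid A_j)\ge\eps$. With $a_{n_j}=j^{-2}$, this again contradicts \eqref{neg}. So Corollary \ref{corexp} gives \eqref{B} and \eqref{hoeff}.

Suppose finally that \eqref{E} fails. Then there are $\eps>0$, $\theta_j\to\infty$, an increasing sequence $n_j\ge\theta_j^4$, $f_j\in\U$ and $A_j\in\F_0$ such that, with $V_j=S_{n_j}/(\theta_j\sqrt{n_j})$,
\begin{equation}\label{contra}
\big|\theta_j^{-2}\log\E^j\exp(\theta_j^2f_j(V_j))-q(f_j)/2\big|\ge\eps.
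\end{equation}
We may assume that $f_j$ converges to some $f$ in the weak-star topology, hence uniformly on compact sets. Since $Q$ is compact and symmetric, $q(f_j)\to q(f)$.

Take $a_{n_j}=\theta_j^{-2}$. By contraction and Jensen's inequality, $V_j$ satisfies under $\PP^j$ a large deviation principle in $\B$, with the good rate function $\Lambda^*$. Let $\mathcal K=\{\Lambda^*\le M\}$. For large $j$ we have $|f_j-f|\le3\eta$ on $\{d(\cdot,\mathcal K)<\eta\}$, and $\Lambda^*\ge M$ on the closed complement of this set. So $f_j(V_j)$ and $f(V_j)$ are exponentially equivalent. By \eqref{hoeff}, $\theta_j^{-2}\log\E^j\exp(2\theta_j^2f_j(V_j))$ is bounded above for large $j$. Varadhan's lemma \cite[Theorem 4.3.1]{dz} therefore gives
\[
\theta_j^{-2}\log\E^j\exp(\theta_j^2f_j(V_j))\to\sup_x\big(f(x)-\Lambda^*(x)\big)=q(f)/2,
\]
the supremum being attained at $x=Qf$. This contradicts \eqref{contra}. \qed

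\subsection{Proof of Theorem \ref{thone}}
Assume the uniform MDP. Then \eqref{W} follows from \eqref{neg}. Let $\delta>0$ and $n\ge1/\delta$. If $X_n^*>b_n$, then $\sqrt{a_n}Z_n$ belongs to the closed set $\{\sup_{|t-s|\le\delta}\|\varphi(t)-\varphi(s)\|\ge1\}$. By \eqref{holder}, the infimum of $I$ on this set tends to infinity as $\delta\to0$. This proves \eqref{T}.

Conversely, assume \eqref{W} and \eqref{T}. We apply Proposition \ref{crit} with $t_n=b_n+r_1$. Corollary \ref{corclt} gives \eqref{weak}. If $\bar X_i\ne X_i$, then $\|X_i\|>b_n$ and $\|\bar X_i\|\le r_1$. So \eqref{H1} follows from \eqref{T}, and $\|\bar X_i\|\le\min(\|X_i\|,2b_n)$ for large $n$. By our assumptions on the speed, $b_j$ is increasing and $\lambda_j$ is nonincreasing, so that $b_{j+1}\le2b_j$. We write $m=m(c)$.

\smallskip\noindent\emph{Proof of \eqref{H2}.} Let $\gamma>0$ and $1\le u\le2K\lambda_nb_n$. Let $j\le n$ be the largest index with $b_j\le u/(K\lambda_n)$. It tends to infinity with $n$, uniformly in $u$, and $b_j\ge u/(2K\lambda_n)$. Hence
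\[
\frac1{a_j}=\lambda_jb_j\ge\frac u{2K}\quad\text{and}\quad\frac mj\le\frac c{\lambda_n^2b_j^2a_j}\le\frac{4cK^2}{a_j}.
\]
Cover $\{1,\dots,m\}$ by intervals of length $j$ and use \eqref{T}. For large $n$,
\[
\PP_0(K\lambda_n\bar X_m^*>u)\le\Big(1+\frac{4cK^2}{a_j}\Big)e^{-\gamma/a_j}\le e^{-\gamma/(2a_j)}\le e^{-\gamma u/(4K)}.
\]
For $u>2K\lambda_nb_n$ the probability is $0$. Since $\gamma$ is arbitrary, \eqref{H2} follows by integration.

\smallskip\noindent\emph{Proof of \eqref{H3}.} Since $\rho(t)\le Ct^2$ and $a_nb_n^2=n$, it suffices to show that
\[
\max_{k\le m}\|\PP_0(\|S_k\|>\eps\sqrt n)\|_\infty\to0\quad\text{for every }\eps>0.
\]
For $k\le m\le n$ we have $b_k^2\le m/a_n\le cn$. By \eqref{W}, the terms with $k\ge k_0$ are therefore uniformly small if $k_0$ is large. Each remaining term tends to $0$, because \eqref{T} implies that $\|\PP_0(\|X_1\|>t)\|_\infty\to0$ as $t\to\infty$.

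\smallskip\noindent\emph{Proof of \eqref{H4}.} Along any subsequence, let $A_n\in\F_0$ and $\|f_n\|\le K$ with $q(f_n)\to v$. By Corollary \ref{corclt} and \eqref{H1}, $\lambda_nf_n(\bar S_m)$ converges in law to $\mathcal N(0,cv)$ under $\PP(\cdot\mid A_n)$. Its exponential is bounded in $\mathbf L^2$, by Lemma \ref{rough} with $2K$. So the Laplace transforms converge, and the upper limit in \eqref{H4} vanishes for each $c$. \qed

\subsection{Proof of Theorem \ref{thgeo}}
We use James's theorem (see \cite{james} and \cite[Chapter 11]{pisier}). If $\B$ is not super-reflexive, then for every $D$ there are $x_1,\dots,x_D$ in the unit ball of $\B$ and $g_1,\dots,g_D$ in $\U$ such that $g_i(x_j)=1/2$ for $i\le j$, and $g_i(x_j)=0$ for $i>j$.

From these vectors we build a martingale of linear growth; the existence of such martingales is classical \cite{pisier}. Let $d\ge2$ be an integer, $n=d^2$ and $D=2^n$. Let $\eps_1,\dots,\eps_n$ be independent symmetric signs. Bisect $\{1,\dots,D\}$ repeatedly, keeping at step $k$ the left half if $\eps_k=1$, and the right half otherwise. Let $c_k$ be the largest element of the left half at step $k$; it depends only on $\eps_1,\dots,\eps_{k-1}$. The index $i$ which remains at the end satisfies $i\le c_k$ if and only if $\eps_k=1$. Applying $g_i$, we get
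\begin{equation}\label{tree}
\Big\|\sum_{k=1}^n\eps_kx_{c_k}\Big\|\ge\frac12\#\{k:\eps_k=1\}.
\end{equation}

Let $\tau$ be independent of the signs, with $\PP(\tau\ge k)=(1-1/d)^{k-1}$ for $k\ge1$. Note that $\E\tau^2\le2d^2$. A \emph{cycle} consists of $n$ outward steps $d^{-1/2}\eps_kx_{c_k}\mathbf 1_{\tau\ge k}$, whose sum we call $w$, followed by $d^5$ return steps equal to $-w/d^5$. We have $\|w\|\le d^{3/2}$, and every step has norm at most $d^{-1/2}$. Concatenate independent cycles, and shift the origin by an independent uniform phase. This defines a stationary sequence. We let $\F_0$ be generated by the phase and by the variables $\eps_k$ and $\mathbf 1_{\tau\ge k}$ attached to the steps made up to time $0$.

Complete cycles have sum $0$. So $S_j=M_j+R_j$, where $M_j$ and $R_j$ collect the outward and the return steps of at most two incomplete cycles. The outward steps are martingale differences. Given $\F_0$, the number of nonzero outward steps still to come in any one cycle is stochastically smaller than $\tau$. Consequently, for $f\in\U$,
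\begin{gather*}
\E_0M_j=0,\qquad\E_0\big(f(M_j)^2\big)\le j/d,\qquad(\E_0\|M_j\|^2)^{1/2}\le3\min(j/\sqrt d,\sqrt d),\\
\|R_j\|\le2d^{3/2}\min(j/d^5,1)\le2\sqrt j/d.
\end{gather*}

Now let $(X_i)$ be the sum of independent sequences of this kind, one for each $d\in\{4,4^2,4^3,\dots\}$, with the product filtration. It is stationary and adapted, and $\|X_0\|\le1$. Summing the bounds above over these values of $d$, we find
\begin{gather*}
(\E_0\|S_j\|^2)^{1/2}\le\sum_d\big(3\min(j/\sqrt d,\sqrt d)+2\sqrt j/d\big)\le C\sqrt j,\\
\big(j^{-1}\E_0(f(S_j)^2)\big)^{1/2}\le\sum_d\min\big(3/\sqrt d,\ 5d^{3/2}/\sqrt j\big)\to0,\\
\sum_jj^{-3/2}\|\E_0S_j\|_\infty\le\sum_d2d^{3/2}\sum_jj^{-3/2}\min(j/d^5,1)\le\sum_dC/d<\infty.
\end{gather*}
So \eqref{B}, \eqref{V} with $Q=0$, and \eqref{mw} hold. Theorem \ref{thvar} gives \eqref{E}.

Take $a_n=n^{-1/2}$ and $n=d^2$, so that $a_n=1/d$ and $b_n=d^{3/2}$. In the component of index $d$, consider the event that a cycle starts at time $1$, that $\tau\ge n$ in this cycle, and that at least half of its signs equal $1$. Since $(1-1/d)^d\ge1/4$, this event has probability at least $4^{-d}/(2(d^2+d^5))$. On it, by \eqref{tree}, this component contributes to $S_n$ a vector of norm at least $b_n/4$. The contribution of the other components is independent of this event, and is $O(\sqrt n)=o(b_n)$ in $\mathbf L^2$. Hence
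\[
\limsup_na_n\log\PP(\|S_n\|\ge b_n/8)\ge-\log4.
\]
The MDP with covariance $0$ would make this limit equal to $-\infty$. \qed

\subsection{Proof of Proposition \ref{propphi}}
Each of the three assertions implies that $\|S_n\|/\sqrt n$ is bounded in probability. For the first two, this is the argument given for \eqref{Bprob} in Section \ref{secnec}, with $A_j=\Omega$. So we may assume this property.

Let $g=[n^{1/4}]$. By \eqref{C}, $\|\E_0\|S_g\|\|_\infty=o(\sqrt n)$. For $A\in\F_0$, the laws of $S_n-S_g$ under $\PP(\cdot\mid A)$ and under $\PP$ differ by at most $\phi(g)$ on each Borel set. This gives \eqref{Bprob}, hence \eqref{B} and \eqref{hoeff}. It also shows that
\begin{equation}\label{compare}
\sup_{f\in\U}\big\|\E_0h\big(f(S_n)/\sqrt n\big)-\E h\big(f(S_n)/\sqrt n\big)\big\|_\infty\to0
\end{equation}
for every bounded Lipschitz function $h$ on $\mathbb R$. By \eqref{hoeff} and truncation, \eqref{compare} extends to $h(y)=y$, $h(y)=y^2$ and $h(y)=e^{\theta y}$.

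The first choice gives \eqref{P}. The second shows that assertion $3$ is equivalent to \eqref{V}. By Corollary \ref{cormain}, assertions $2$ and $3$ are thus equivalent, and they imply $1$. Finally, assume $1$. The proof of \eqref{E} in Section \ref{secnec}, with $A_j=\Omega$, gives \eqref{E} with $\E$ in place of $\E_0$. Since $\E e^{\theta f(S_n)/\sqrt n}\ge1$, the third choice of $h$ gives \eqref{E} itself. Assertion $2$ follows from Theorem \ref{thall}. \qed

\section{Appendix}
The first lemma is a conditional form of Ottaviani's inequality.

\begin{lem}\label{ott}
Let $(U_k)_{0\le k\le m}$ be a real adapted process such that $\PP_k(|U_m-U_k|>h)\le\alpha$ a.s.\ for all $k$. Then $\PP_k(\max_{k\le l\le m}|U_l-U_k|>2h)\le2\alpha$ a.s.\ for all $k$.
\end{lem}
\begin{proof}
We may assume $\alpha\le1/2$. If $\tau$ is the first $l>k$ with $|U_l-U_k|>2h$, then
\[
(1-\alpha)\PP_k(\tau\le m)\le\PP_k(\tau\le m,\ |U_m-U_\tau|\le h)\le\PP_k(|U_m-U_k|>h)\le\alpha.\qedhere
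\]
\end{proof}

\begin{lem}\label{ident}
Let $\B$ be reflexive, and let $W_n$ be exponentially tight in $C_\B([0,1])$ at speed $a_n$, with $W_n(0)=0$. For a partition $0=u_0<\dots<u_p=1$ and a finite dimensional subspace $G$ of $\B^*$, let $\pi\varphi\in(G^*)^p$ be the list of the increments $\varphi(u_s)-\varphi(u_{s-1})$, seen as linear forms on $G$. Suppose that each $\pi W_n$ satisfies the large deviation principle with speed $a_n$ and rate
\[
I_\pi(y)=\sum_s\sup_{f\in G}\Big(y_s(f)-\frac{u_s-u_{s-1}}2q(f)\Big).
\]
Then $W_n$ satisfies the large deviation principle with the good rate function $I$.
\end{lem}
\begin{proof}
By exponential tightness, every subsequence has a further subsequence along which a large deviation principle holds with some good rate function $J$ \cite[Theorem 3.7]{fk}. It suffices to show that $J=I$. Both are infinite when $\varphi(0)\ne0$, so let $\varphi(0)=0$.

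By contraction and the uniqueness of rate functions, $I_\pi(\pi\varphi)=\inf\{J(\psi):\pi\psi=\pi\varphi\}$. Hence $\alpha:=\sup_\pi I_\pi(\pi\varphi)\le J(\varphi)$. If $\alpha<\infty$, the sets $\{\psi:J(\psi)\le\alpha,\ \pi\psi=\pi\varphi\}$ are compact, nonempty and directed downwards. Their intersection is nonempty and can only contain $\varphi$. Thus
\[
J(\varphi)=\alpha=\sup_{(u_s)}\sum_s(u_s-u_{s-1})\Lambda^*\Big(\frac{\varphi(u_s)-\varphi(u_{s-1})}{u_s-u_{s-1}}\Big).
\]

Jensen's inequality gives $\alpha\le I(\varphi)$. Conversely, if $\alpha<\infty$, then
\[
\sum_s\frac{\|\varphi(u_s)-\varphi(u_{s-1})\|^2}{u_s-u_{s-1}}\le2\|Q\|\alpha
\]
for all partitions, so $\varphi$ is absolutely continuous. As $\B$ is reflexive, $\varphi$ is the primitive of a Bochner integrable $\varphi'$. Its dyadic difference quotients converge to $\varphi'$ almost everywhere. The lower semicontinuity of $\Lambda^*$ and Fatou's lemma give $I(\varphi)\le\alpha$.
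\end{proof}

\begin{thebibliography}{99}
\bibitem{deacosta} A. de Acosta, Moderate deviations and associated Laplace approximations for sums of independent random vectors, \emph{Trans. Amer. Math. Soc.} 329 (1992), 357--375.
\bibitem{dede} S. Dede, Moderate deviations for stationary sequences of Hilbert-valued bounded random variables, arXiv:0805.2899 (2008).
\bibitem{dm} J. Dedecker and F. Merlev\`ede, Necessary and sufficient conditions for the conditional central limit theorem, \emph{Ann. Probab.} 30 (2002), 1044--1081.
\bibitem{dmpu} J. Dedecker, F. Merlev\`ede, M. Peligrad and S. Utev, Moderate deviations for stationary sequences of bounded random variables, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 453--476.
\bibitem{dz} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{djellout} H. Djellout, Moderate deviations for martingale differences and applications to $\phi$-mixing sequences, \emph{Stoch. Stoch. Rep.} 73 (2002), 37--63.
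\bibitem{el} P. Eichelsbacher and M. L\"owe, Moderate deviations for i.i.d. random variables, \emph{ESAIM Probab. Stat.} 7 (2003), 209--218.
\bibitem{enflo} P. Enflo, Banach spaces which can be given an equivalent uniformly convex norm, \emph{Israel J. Math.} 13 (1972), 281--288.
\bibitem{fan} X. Fan, Cram\'er type moderate deviations for stationary sequences of bounded random variables, arXiv:1907.01757 (2019).
\bibitem{fk} J. Feng and T. G. Kurtz, \emph{Large Deviations for Stochastic Processes}, Amer. Math. Soc., 2006.
\bibitem{gao} F.-Q. Gao, Moderate deviations for martingales and mixing random processes, \emph{Stochastic Process. Appl.} 61 (1996), 263--275.
\bibitem{geiss} S. Geiss, Weighted BMO and discrete time hedging within the Black--Scholes model, \emph{Probab. Theory Related Fields} 132 (2005), 13--38.
\bibitem{hulee} Y. Hu and T.-Y. Lee, Moderate deviation principles for trajectories of sums of independent Banach space valued random variables, \emph{Trans. Amer. Math. Soc.} 355 (2003), 3047--3064.
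\bibitem{james} R. C. James, Some self-dual properties of normed linear spaces, \emph{Ann. of Math. Studies} 69 (1972), 159--175.
\bibitem{le} K. L\^e, Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation, arXiv:2210.15736 (2022).
\bibitem{ledoux} M. Ledoux, Sur les d\'eviations mod\'er\'ees des sommes de variables al\'eatoires vectorielles ind\'ependantes de m\^eme loi, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 28 (1992), 267--280.
\bibitem{mcleish} D. L. McLeish, Dependent central limit theorems and invariance principles, \emph{Ann. Probab.} 2 (1974), 620--628.
\bibitem{mpr} F. Merlev\`ede, M. Peligrad and E. Rio, A Bernstein type inequality and moderate deviations for weakly dependent sequences, \emph{Probab. Theory Related Fields} 151 (2011), 435--474.
\bibitem{pisier} G. Pisier, \emph{Martingales in Banach Spaces}, Cambridge University Press, 2016.
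\bibitem{queffelec} M. Queff\'elec, \emph{Substitution Dynamical Systems -- Spectral Analysis}, 2nd ed., Lecture Notes in Math. 1294, Springer, 2010.
\bibitem{sv} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Classics in Mathematics, Springer, 2006.
\end{thebibliography}

\end{document}
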